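\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\tg}{\mathrm{tan}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Short Proof of Finite-time Blowup for\\ Navier--Stokes with Smooth Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove OpenAI's theorem that a smooth, compactly supported force can drive
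a three-dimensional Navier--Stokes flow from rest to a Type~II singularity,
with bounded energy and with a force that is flat at the singular point.
The background is a perturbation of one explicit inviscid vortex. All of its
matching errors are repaired on a single radial window, and its shear is made
unstable by Gromov's loop lemma. The stress and the lower-order errors are then
removed together, by a four-step cycle with a fixed gain followed by a Borel
summation. No result of the earlier blowup proofs is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the forced incompressible Navier--Stokes equations on $\RR^3$,
\begin{equation}\label{NS}
 \NS(u,p):=\partial_tu+(u\cdot\nabla)u+\nabla p-\Delta u=f,\qquad \nabla\cdot u=0 .
\end{equation}
OpenAI \cite{OAI} proved that solutions can blow up although $f$ is smooth.
Lei and Ren explained that proof in \cite{LR1,LR2} and simplified it in
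\cite{LR}. The present paper gives a much shorter proof. The mechanism is still
OpenAI's. A slender axisymmetric vortex collapses, and solves the equations up to
the divergence of a stress carried by an annulus. Short waves, amplified by the
shear from negligible seeds and then damped by viscosity, supply that stress.

\subsection{Background and main results}

Let $(r,\theta,z)$ be cylindrical coordinates. For small $\delta>0$ define
$\lambda,R,Z$ by
\begin{equation}\label{coord}
 r^2=2\lambda^2R,\qquad z=\lambda^{1-\delta}Z,\qquad 1-t=\lambda^2(1-Z^2).
\end{equation}
A \emph{profile} is a pair of functions $(\Omega,w)$ of $R$ and $Z\in[-1,1]$. It
stands for the velocities $u^\theta=r\lambda^{-2-\delta}\Omega$ and
$u^z=\lambda^{-1-\delta}w$. Section~\ref{sec:pre} attaches to it five moments, a
shear $S$ and a stress $T$. The last two are \emph{tangential} vectors, that is,
they have only $\theta$ and $z$ components.

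\begin{definition}[Admissibility]\label{def:adm}
Suppose $\Omega>0$ and $S^\theta<0$. Put $e=-S/|S|$, $e^\perp=(-e^z,e^\theta)$ and
$\kappa=-|S|^2/(\Omega S^\theta)$. The profile is \emph{admissible} at a point if
\begin{equation}\label{cone}
 \kappa>2,\qquad T\cdot e-\sqrt{(\kappa-2)/2}\,|T\cdot e^\perp|>0 .
\end{equation}
\end{definition}

On an annulus $R_-<R<R_+$ we use the weight
$\omega=\exp\bigl(-\frac1{R-R_-}-\frac R{R_+-R}\bigr)$. A function is
\emph{$\omega$-flat} if each of its derivatives is $O(\omega^{1-\eta})$ for every
$\eta>0$.

\begin{theorem}[Background profile]\label{thm:bg}
For every sufficiently small $\delta>0$ there are $0<R_-<R_+$, $j>0$ and a smooth
profile on $[0,\infty)\times[-1,1]$ with the following properties.
\begin{enumerate}
\item[(i)] For $R\le R_-$ it is the leading term of an exact solution from
Proposition~\ref{prop:core}, and $w(0,Z)=4Z+j$. For $R\ge R_+$ the profile and its
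moments are those of a heat flow \eqref{heatmom}. Near $R_-$ and $R_+$ it differs
from these two profiles by $\omega$-flat functions.
\item[(ii)] On the closed annulus, $\Omega>0$, $S^\theta<0$ and $\kappa>2$. On the
open annulus, $|T|\ge c_0\omega$ and the second expression in \eqref{cone} is at
least $c_0|T|$, for some $c_0>0$.
\item[(iii)] The annulus contains a window in the sense of
Section~\ref{sec:window}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Blowup with smooth forcing]\label{thm:main}
For every sufficiently small $\delta>0$ there are
$f\in C_c^\infty(\RR^3\times(0,\infty))$ and a smooth solution $(u,p)$ of
\eqref{NS} on $\RR^3\times[0,1)$ which vanishes for small $t$, is supported in a
fixed ball, and satisfies
\begin{equation}\label{energy}
 \sup_{t<1}\|u(t)\|_{L^2}+\|\nabla u\|_{L^2(\RR^3\times(0,1))}<\infty,\qquad
 \|u(t)\|_{L^\infty}\ge c_0(1-t)^{-(1+\delta)/2}
\end{equation}
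for $t$ near $1$, with $c_0>0$. For all $m,N$ and all $\rho\le\rho_{m,N}$,
\begin{equation}\label{flat}
 |\partial_{t,x}^\alpha f|\le C_{m,N}\rho^N
 \quad\text{on }(1-\rho^2,1)\times B_\rho(0),\qquad|\alpha|\le m .
\end{equation}
There are also solutions satisfying \eqref{energy}, with nonzero $C_c^\infty$
initial velocity, whose smooth force is arbitrarily small in
$L^{4/3}_tL^2_x\cap L^\infty_{t,x}$.
\end{theorem}

Theorem~\ref{thm:main} contains \cite[Corollary~1.2]{LR} and the local force
estimate stated after it. Theorem~\ref{thm:bg} takes the place of the auxiliary
result \cite[Theorem~1.1]{LR}. We use a different background, and we neither need
nor prove the special features of that one, such as radial analyticity.

\subsection{Differences from the earlier constructions}

Much is inherited. Our comparisons with \cite{OAI} rest on the accounts
\cite{LR1,LR2,LR}. The variables \eqref{coord}, the five moments, the cone and its
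relaxation by a rapidly modulated shear are due to OpenAI. So are the form of the
axis data, the heat exterior, the slow damping of the axial velocity, and the
balance of energy by a long axial bump. The Gaussian pulses, the auxiliary torus
and the four kinds of correction also come from \cite{OAI}. From Lei and Ren we
take the Bessel model of the core \cite{LR1}, the exact core as a radial power
series, and the way of writing a bump so that its mixed moment vanishes \cite{LR}.
The simplifications are the following.

\begin{enumerate}
\item The whole middle region is the single formula \eqref{model}, with zero
viscosity and $\delta=0$. Its energy balance comes down to
$\int_0^\infty\xi^2e^{-2\xi}d\xi=\frac14$, and its cone condition to a quadratic
inequality. Viscosity, $\delta$, the core and the exterior are all small
perturbations of it.
\item The swirl keeps its $Z$-dependence up to the outer edge, and the heat flow
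is simply added to it with a small coefficient. This replaces the shape change,
the reserve, the controlled connection, the mixed power and the analytic
approximation in \cite[Section~4]{LR}.
\item We call a shear relaxed if it lies in the convex hull of the admissible
ones. Profiles may then have corners, and one lemma of Gromov provides the
modulation.
\item The background is not corrected at lower orders, either successively as in
\cite{LR1} or exactly as in \cite{LR}. Its errors enter the same cycle as the
errors of the pulses.
\item The radial frequency on the torus is tuned so that every step of the cycle
has the same gain, and so that a local, one-term inverse of the radial derivative
suffices. There are no translated primitives, Fourier truncations, scale windows
or extensions across $Z=\pm1$.
\end{enumerate}

\subsection{Related results}

The inequality $\kappa>2$ is the instability criterion of Leibovich and Stewartson
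\cite{LS}, and the pulses are localized versions of the waves of Craik and
Criminale \cite{CC}. Cancelling a stress by oscillations goes back, for fluids, to
De~Lellis and Sz\'ekelyhidi \cite{DLS}. C\'ordoba, Mart\'inez-Zoroa and Zheng
\cite{CMZ} obtained forced blowup for a weak fractional dissipation. Constantin,
Ignatova and Vicol \cite{CIV} show that singularities of the present shape do not
occur under analytic forcing. Alp\"oge and Buckmaster \cite{AB} have announced a
computer-assisted singularity without forcing, which we do not use.

\subsection{Organization}

Section~\ref{sec:pre} sets up the profile problem. Sections~\ref{sec:ends}
and~\ref{sec:mid} prove Theorem~\ref{thm:bg}. Section~\ref{sec:pulse} builds the
pulses, Section~\ref{sec:cycle} runs the correction cycle, and
Section~\ref{sec:force} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

Auxiliary letters are local to the section or proof that introduces them. We fix a
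smooth nonincreasing $\vartheta$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on
$[1,\infty)$. We write $\|\cdot\|_*$ for the supremum over $R$ of the $C^1_Z$ norm.

\subsection{Coordinates, moments and stress}

Put $s=r^2/2$, $y=\log R$ and $L=1-\delta Z^2$. By \eqref{coord},
$\lambda^2-z^2\lambda^{2\delta}=1-t$, and the left side has $\lambda$-derivative
$2\lambda L>0$. So $(\lambda,Z)\in(0,\infty)\times[-1,1]$ are smooth coordinates on
the half-plane $t\le1$ with the point $(t,z)=(1,0)$ removed. A field
$\lambda^kG(R,Z)$ has \emph{degree} $k$. We identify it with $G$, so that $s=R$ and
$r=\sqrt{2R}$ in formulas for profiles. The derivatives $\partial_t$ and
$\partial_z$ lower the degree by $2$ and $1-\delta$, and
\begin{equation}\label{chain}
 L\,G_t=G_y+\tfrac{1-\delta}2ZG_Z-\tfrac k2G,\qquad
 L\,G_z=(1-Z^2)G_Z-2ZG_y+kZG .
\end{equation}

Let $\Gamma=2s\Omega=ru^\theta$. The \emph{moments} of a profile are defined by
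\begin{equation}\label{moments}
 \partial_s(M,\psi,N,E,p)=(\Gamma,\ w,\ \Gamma w,\ w^2-s\Omega^2,\ \Omega^2).
\end{equation}
Their degrees are $2-\delta$, $1-\delta$, $1-2\delta$, $-2\delta$ and
$-2-2\delta$. Unless we say otherwise, the first four vanish on the axis and $p$
takes a prescribed value $p_0(Z)$ there. The pressure is $p$, and the radial
velocity is $u^r=-\psi_z/r$. The material derivative is
$D=\partial_t-\psi_z\partial_s+w\partial_z$. Set
\begin{equation}\label{AB}
 A=-M_t-N_z+\psi_z\Gamma,\qquad B=-\psi_t-(E+sp)_z+\psi_zw .
\end{equation}
Then $A_s=-D\Gamma$ and $B_s=-Dw-p_z$. For a viscosity $\nu>0$ define
\begin{equation}\label{stress}
 I=(A/r^2,\,B/r),\qquad S=(r\Omega_r,\,w_r)=-\Omega\,(a,b),\qquad T=I+\nu S .
\end{equation}
Thus $a=2-2\Gamma_y/\Gamma$, $b=-2w_y/u^\theta$ and $I^\theta/\Omega=A/\Gamma$.
With $\cD T=r^{-2}\partial_r(r^2T^\theta)e_\theta+r^{-1}\partial_r(rT^z)e_z$, we
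obtain for $\nu=1$
\begin{equation}\label{leading}
 \NS^{\tg}(u,p)=-\cD T-\partial_z^2u^{\tg},\qquad p_r=(u^\theta)^2/r .
\end{equation}
By \eqref{chain}, $I$ is a smooth function of $\delta,R,Z,\Omega,w$, the moments,
and the $Z$-derivatives of the moments. In particular it is continuous with
respect to $\|\cdot\|_*$. Also
\begin{gather*}
 L\,DG=WG_y+HG_Z-\tfrac k2(1-2Zw)G,\\
 W=1-\frac{(1-Z^2)\psi_Z+(1-\delta)Z\psi}R,\qquad H=\tfrac{1-\delta}2Z+(1-Z^2)w .
\end{gather*}
Taking $G=\Gamma$ gives
\begin{equation}\label{Q}
 A_R=\Gamma Q,\qquad
 LQ=-W\bigl(1-\tfrac a2\bigr)-H\,\partial_Z\log\Omega-\tfrac\delta2(1-2Zw).
\end{equation}
Finally, the \emph{dilation} $(\Omega,w,p)\mapsto(\sqrt\nu\,\Omega,w,p)(\nu R,Z)$
takes viscosity $\nu$ to viscosity $1$. It preserves $a,b$ and multiplies $T$ by
$\nu^{-1/2}$.

\subsection{Admissible and relaxed shears}

For $a>0$ put $m=b/a$, so that $\kappa=a(1+m^2)$. Fix $I$ and $\Omega>0$, and let
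$\cA=\cA(I,\Omega)$ be the set of shears for which \eqref{cone} holds. It is given by
\begin{equation}\label{Aset}
 \kappa>2,\qquad I^\theta+mI^z-\nu\kappa\Omega>\sqrt{(\kappa-2)/2}\,|I^z-mI^\theta| .
\end{equation}
The slopes $m$ that occur form the interval
$\{m:I^\theta+mI^z>2\nu\Omega\}$. For each of them $\kappa$ ranges over an interval
$(2,\kappa_+)$, with $\kappa_+$ continuous in all the data. Hence $\cA$ is
connected. We call the profile \emph{relaxed} at a point if $\Omega>0$ and
$S\in\conv\cA$. Both admissibility and this condition are open in $(I,\Omega,S)$.

\begin{lemma}[Two tests]\label{lem:test}
Let $\Omega>0$ and $a>0$.
\begin{enumerate}
\item[(a)] If $\kappa\le2$ and $I^\theta+mI^z>2\nu\Omega$, the profile is relaxed.
\item[(b)] Put $\varpi=I^z/I^\theta=rB/A$. Suppose that on a compact set
\begin{equation}\label{inviscid}
 A>0,\qquad a+b\varpi>0,\qquad (a-2)\varpi^2-2b\varpi+b^2/a<2 .
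\end{equation}
Then all uniformly close data $(I,\Omega,S)$ are relaxed there for all small $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The interval of slopes is nonempty, hence unbounded. Letting the slope tend to
infinity with $\kappa<3$ shows that $0\in\overline\cA$. The shear lies on the open
segment from $0$ to a point of $\cA$ with the same slope. As $\conv\cA$ is open and
convex, it contains that segment.

(b) We have the identity
\[
 2(1+m\varpi)^2-(\kappa-2)(\varpi-m)^2
 =(1+m^2)\bigl[2-(a-2)\varpi^2+2b\varpi-b^2/a\bigr].
\]
So $I^\theta+mI^z>\sqrt{(\kappa-2)_+/2}\,|I^z-mI^\theta|$ with a uniform margin.
For small $\nu$, either \eqref{Aset} or (a) applies.
\end{proof}

\subsection{Correcting the five moments}\label{sec:window}

A variation $(\dot\Omega,\dot w)$ supported in an interval $J$ changes the moments
beyond $J$, to first order, by
\begin{equation}\label{lin}
 \int_J\bigl(2s\dot\Omega,\ \ \dot w,\ \ 2s(w\dot\Omega+\Omega\dot w),\ \
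 2w\dot w-2s\Omega\dot\Omega,\ \ 2\Omega\dot\Omega\bigr)\,ds .
\end{equation}
We call $J$ a \emph{window} if there are five variations in $C_c^\infty(J)$,
independent of $Z$, on which \eqref{lin} is an invertible $5\times5$ matrix for
every $Z$. For example, suppose that $\Omega=C(Z)R^{-1/4}$ with $C>0$, and that $w$
is independent of $R$. After row operations, \eqref{lin} tests $\dot\Omega$ against
$R,R^{3/4},R^{-1/4}$ and $\dot w$ against $1,R^{3/4}$. Distinct powers are linearly
independent, so every interval is a window for such a profile.

\begin{lemma}[Moment correction]\label{lem:mom}
A window for one profile is a window for all profiles that are $\|\cdot\|_*$-close
to it. For these, any smooth vector $\mathbf d(Z)\in\RR^5$ that is small in $C^1_Z$
is the exact change of the moments produced by a combination of the five
variations. The coefficients are smooth and are $O(\|\mathbf d\|_{C^1_Z})$ in
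$C^1_Z$, uniformly over those profiles.
\end{lemma}

\begin{proof}
The exact change is \eqref{lin} plus a fixed quadratic form in the coefficients.
Apply the implicit function theorem with $Z$ as a parameter.
\end{proof}

\subsection{From relaxed to admissible}

We use the fundamental lemma of convex integration \cite{Gro}, in the smooth form
proved in \cite[Section~3.1]{MDN}.

\smallskip\noindent\textbf{Loop lemma.} \emph{Let
$\mathcal O\subset\RR^2\times\RR^2$ be open, with connected fibres $\mathcal O_x$.
Let $\beta,g:\RR^2\to\RR^2$ be smooth, with $\beta(x)\in\mathcal O_x$ and
$g(x)\in\conv\mathcal O_x$ for all $x$, and $\beta=g$ near a compact set $K$. Then
there is a smooth family of loops $\gamma(x,\cdot):\RR/\mathbb Z\to\mathcal O_x$
with mean $g(x)$, which are constant for $x$ near $K$.}
\smallskip

The lemma also applies to data on a closed rectangle. Extend them to a
neighborhood, and compose with a smooth map of $\RR^2$ into that neighborhood which
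is the identity near the rectangle.

\begin{lemma}\label{lem:relax}
Let a profile on $[R_a,R_b]\times[-1,1]$ be continuous, and smooth and relaxed on
each of finitely many closed radial pieces. Suppose it is admissible near both ends
and has a window inside one piece. Then there is a smooth admissible profile which
agrees with it near both ends, has the same moments there, and has the same window.
\end{lemma}

\begin{proof}
First mollify in $R$ near each corner. The change is small in $\|\cdot\|_*$. The
new shear is close to the old one, or to a convex combination of the two one-sided
shears at the corner. So the profile stays relaxed, also after we restore the
moments by Lemma~\ref{lem:mom}.

Now let $x=(R,Z)$ and $g=\partial_R(\Omega,w)$. Let $\mathcal O_x$ be the set of
values of this derivative for which the shear lies in $\cA(I(x),\Omega(x))$. To
construct $\beta$, use a partition of unity to choose a slope $m(x)$ in its
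interval, and then $\kappa(x)\in(2,\kappa_+)$. Near the ends take the values of the
given profile. Apply the loop lemma and add
\[
 \frac1n\int_0^{nR}\bigl(\gamma(x,\sigma)-g(x)\bigr)\,d\sigma
\]
to $(\Omega,w)$. This term vanishes near the ends and is $O(1/n)$ in $\|\cdot\|_*$.
Restore the moments by Lemma~\ref{lem:mom} again. Then $I$ and $\Omega$ have changed
by $O(1/n)$, and the radial derivative is $\gamma(x,nR)+O(1/n)$. By compactness the
result is admissible for large $n$.
\end{proof}

\section{Heat exterior, inner core and its exit}\label{sec:ends}

Throughout this section $0<\delta\le1/100$.

\subsection{The heat exterior}

Let $\mathcal L=2s\partial_s^2-2\partial_s$, so that $\mathcal LM=r^2S^\theta$. Put
\[
 M_e=\int_0^\infty e^{-v}v^{\delta/2}\bigl(s+2\nu(1-t)v\bigr)^{1-\delta/2}dv,
 \qquad\Gamma_e=\partial_sM_e .
\]
Integration by parts in $v$ gives $\partial_tM_e=\nu\mathcal LM_e$. The \emph{heat
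flow} of amplitude $h>0$ has $\Gamma=h\Gamma_e$, $w=0$, and the moments
\begin{equation}\label{heatmom}
 M=hM_e,\quad\psi=N=0,\quad E=\int_s^\infty s'\Omega^2ds',\quad
 p=-\int_s^\infty\Omega^2ds' .
\end{equation}
It is independent of $z$, has $T=0$, and solves the Navier--Stokes equations with
viscosity $\nu$ exactly. It is smooth up to $t=1$ for $r>0$. Dilation takes heat
flows to heat flows. For $R\ge e^{-4}$ and $\nu\le1$, differentiation under the
integral gives, uniformly in $\delta$ and $\nu$,
\begin{equation}\label{heatb}
 \Gamma_e\asymp R^{-\delta/2},\qquad
 |\partial_y^i\partial_Z^k\Gamma_e|\le C_{ik}\Gamma_e,\qquad
 -\delta/2\le\partial_y\log\Gamma_e<0 .
\end{equation}
In particular the heat flow has $a>2$, and $-\partial_tM_e>2\nu\Gamma_e$.

\subsection{The exact core}

For the rest of this section $\nu=1$. Put $\mu=\lambda^{2\delta}$.

\begin{proposition}\label{prop:core}
Let $\Omega_0,w_0,p_0$ be real on $[-1,1]$, and holomorphic and bounded by $K_0$ on
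a complex neighborhood $\mathcal U$ of it. There is an axisymmetric solution of
\eqref{NS} with $f=0$, on $\{R<R_0,\ \mu<\frac12\}$, of the form
\[
 (u^\theta/r,\ u^z,\ u^r/r,\ p)=
 (\lambda^{-2-\delta}\Omega,\ \lambda^{-1-\delta}w,\ \lambda^{-2}V,\
 \lambda^{-2-2\delta}p).
\]
Here $\Omega,w,V,p$ are holomorphic in $(\mu,R,Z)$, and
$(\Omega,w,p)=(\Omega_0,w_0,p_0)$ at $R=0$. The radius $R_0$, the complex domain and
the bounds on it depend only on $\mathcal U$ and $K_0$. At $\mu=0$ we get a profile
with $T=0$, which we call the leading core.
\end{proposition}

\begin{proof}
With $D=\partial_t+2sV\partial_s+w\partial_z$, the equations become
\begin{equation}\label{core}
\begin{aligned}
 2(sV)_s&=-w_z,\\
 2s\Omega_{ss}+4\Omega_s&=D\Omega+2V\Omega-\mu\Omega_{zz},\\
 2sw_{ss}+2w_s&=Dw+p_z-\mu w_{zz},\\
 p_s&=\Omega^2+\mu\,(2sV_{ss}+4V_s+\mu V_{zz}-DV-V^2).
\end{aligned}
\end{equation}
Here $\partial_t,\partial_z$ are given by \eqref{chain} with $k$ replaced by
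$k+2\delta\mu\partial_\mu$. Expand in powers of $R$. On the $n$th coefficient,
$\partial_t$ and $\partial_z$ act as first-order operators in $(\mu,Z)$ with bounded
coefficients, plus a multiplier of size $O(n+1)$.

Shrink $\mathcal U$ so that $Z$ and $1/L$ are bounded. Let $d\le1$ be the truncated
distance to the boundary of $\{|\mu|<1\}\times\mathcal U$, and let
$\|G\|_k=\sup d^k|G|$. These are Nagumo's norms. They satisfy
$\|GG'\|_{k+l}\le\|G\|_k\|G'\|_l$ and, by Cauchy's estimate,
$\|\partial G\|_{k+1}\le C(k+1)\|G\|_k$. Set
\[
 m_n=\|\Omega_n\|_{2n}+\|w_n\|_{2n}+\frac{\|p_n\|_{2n+1}}{n+1},\qquad
 \tilde m_n=m_n+\sum_{i+i'=n}m_im_{i'} .
\]
The first equation determines $V_n$, with $\|V_n\|_{2n+1}\le C\|w_n\|_{2n}$. The
next two determine $2(n+1)(n+2)\Omega_{n+1}$ and $2(n+1)^2w_{n+1}$, and bound their
norms $\|\cdot\|_{2n+2}$ by $C(n+1)^2\tilde m_n$. The last then determines
$(n+1)p_{n+1}$, and bounds its norm $\|\cdot\|_{2n+3}$ by
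$C(n+1)^2(\|w_{n+1}\|_{2n+2}+\tilde m_n)$. Therefore $m_{n+1}\le C\tilde m_n$.
So $m_n$ is majorized by the Taylor coefficients of the analytic solution of
$F=3K_0+Cx(F+F^2)$. The series converge as claimed on a smaller domain.

At $\mu=0$ the system says that $p_s=\Omega^2$, and that $r^2T^\theta$ and $rT^z$
are independent of $s$. Both vanish on the axis.
\end{proof}

\subsection{Leaving the core}

Put $q(Z)=e^{-Z^2/2}$.

\begin{proposition}[Inner profile]\label{prop:inner}
Let $P\ge2$ and $0<j\le1/100$. There are radii $R_-<R_2$ and, for every small
$\epsilon_0>0$, a continuous piecewise smooth profile on $R\ge0$ with axis pressure
$-Pq^2$ and the following properties.
\begin{enumerate}
\item[(a)] For $R\le R_-$ it is a leading core with $w_0=4Z+j$. Parts (i) and (ii)
of Theorem~\ref{thm:bg} hold on a collar to the right of $R_-$. The profile is
relaxed for all $R>R_-$.
\item[(b)] For $R\ge R_2$ we have $\Gamma=c_*qR^{3/4}$, with a constant
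$c_*\asymp\epsilon_0$, and $w$ is independent of $R$.
\item[(c)] $\|w-4Z\|_*\le2j$, and $\|\Omega\|_*\le C\epsilon_0$ on $R\le R_2$.
\end{enumerate}
The radii and the constants in (b) and (c) do not depend on $\epsilon_0$.
\end{proposition}

\begin{proof}
\emph{Axis data.} Let $w_0=4Z+j$, $p_0=-Pq^2$ and
$H_0=\frac{1-\delta}2Z+(1-Z^2)w_0$. Since $H_0/(1-Z^2)$ is increasing, $H_0$ has a
single zero $Z_0$ in $[-1,1]$. We have $-j/4<Z_0<0$ and $0<w_0(Z_0)<|Z_0|$. The axis
value $g$ of $Dw+p_z$ is given by
\[
 Lg=4H_0+\tfrac{1+\delta}2(1-2Zw_0)w_0+2PZq^2(2+\delta-Z^2).
\]
Hence $g(Z_0)<0$. Fix $\sigma>0$ so small that $g<0$ wherever $|H_0|\le3\sigma$, and
put
\[
 \chi_*=\frac{H_0^2}{H_0^2+\sigma^2},\qquad G'=\frac{LH_0}{H_0^2+\sigma^2},\qquad
 G(0)=0,\qquad\Omega_0=\epsilon_0e^{-\Lambda G}.
\]
Then $g<0$ on $\{\chi_*\le0.9\}$, $H_0G'=L\chi_*$, and
$|H_0|+|G'|\le C\sqrt{\chi_*}$. We take $\Lambda$ large and then
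$\epsilon_0\le\epsilon_0(\Lambda)$, so that $|\Omega_0|\le1$ on a fixed complex
neighborhood. Proposition~\ref{prop:core} then holds uniformly in
$\Lambda$ and $\epsilon_0$. Below, $o(1)$ refers to $\Lambda\to\infty$, uniformly for
$\epsilon_0\le\epsilon_0(\Lambda)$.

\emph{The Bessel limit.} In the leading core write $\Omega=\Omega_0\Phi$. Then
\[
 L(2R\Phi_{RR}+4\Phi_R)=WR\Phi_R+H\Phi_Z
 +\bigl[W+\tfrac\delta2(1-2Zw)-\Lambda HG'\bigr]\Phi,\qquad\Phi(0,Z)=1 .
\]
The functions $W,H,w$ are uniformly bounded and holomorphic. In Nagumo's norms on a
smaller $Z$-domain, the Taylor coefficients of $\Phi$ therefore satisfy
\[
 \|\Phi_{n+1}\|_{n+1}\le C\Bigl(1+\frac\Lambda{(n+1)^2}\Bigr)
 \sum_{i\le n}C^{n-i}\|\Phi_i\|_i .
\]
Induction on the sum gives
$\Lambda^{-n}\|\Phi_n\|_n\le\prod_{i=1}^n2C(\Lambda^{-1}+i^{-2})$. For large
$\Lambda$ this decays at any prescribed geometric rate, with a constant independent
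of $\Lambda$. The recurrence also gives
$\Lambda^{-n}\Phi_n\to(-\chi_*/2)^n/(n!(n+1)!)$ for each $n$. Hence, in
$C^\infty$ as a function of $(\Lambda R,Z)\in[0,5]\times[-1,1]$,
\[
 \Phi\longrightarrow J_1(2\sqrt u)/\sqrt u,\qquad u=\Lambda R\chi_*/2 .
\]
The first positive zeros of the Bessel functions $J_0$ and $J_1$ are
$2.40\ldots$ and $3.83\ldots$, and $(\sqrt uJ_1(2\sqrt u))'=J_0(2\sqrt u)$. Put
$R_-=4/\Lambda$. On $R\le R_-$ we get $\Phi\asymp1$ and $|a|\le C\chi_*+o(1)$.
At $R=R_-$ we get $a>2$ wherever $\chi_*\ge0.9$.

\emph{The frozen continuation.} Continue $\Omega$ and $w$ beyond $R_-$ as constants
in $R$. On $0\le R\le4$, both $w$ and $\psi/R$ are $w_0+O(1/\Lambda)$ in $C^1_Z$.
Also $w_y=o(1)$, and $p=p_0+o(1)$ in $C^1$. Hence $|W+3|\le0.1$,
$B_R=-g+o(1)$, and
\begin{equation}\label{transport}
 -H\,\partial_Z\log\Omega=\Lambda L\chi_*+O(\sqrt{\chi_*}+\Lambda^{-1})
 \ge\tfrac45\Lambda L\chi_*-o(1).
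\end{equation}
By \eqref{Q}, $Q\ge2+\frac34\Lambda\chi_*$. So $A>0$. In the core $T=0$, which means
$a=A/\Gamma>0$ and $b=B/(r\Omega)$. On $\{\chi_*\le0.9\}$ we have $B\ge c_0R$, so
there $\kappa\ge2|b|>2$ at $R_-$ once $\epsilon_0$ is small. Thus the core has
$a>0$ and $\kappa>2$ at $R_-$ for every $Z$.

For $R>R_-$ we have $\partial_y(A/\Gamma)=RQ-A/\Gamma$. On $\{\chi_*\ge0.9\}$ we
have $RQ>2$, so $A/\Gamma$ stays above $2$. For every $Z$, the bound $Q\ge2$ gives
$A/\Gamma\ge R-R_-$. In summary,
\begin{equation}\label{frozen}
 A>2\Gamma\ \text{ or }\ B\ne0\quad\text{on }[R_-,4],\qquad
 A>3\Gamma\quad\text{at }R=4 .
\end{equation}

\emph{The collar and the passage to $R=4$.} Let $S_c$ be the shear of the core and
$\omega_-=e^{-1/(R-R_-)}$. On a short interval $[R_-,R_-']$, prescribe
$S=(1-\omega_-)S_c$. As $\omega_-$ is increasing, the profile differs from the core
by $O((R-R_-)\omega_-)$ in $C^1_Z$, and the difference is $\omega$-flat. Hence
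$T=-\omega_-(S_c+O(R-R_-))$. This points almost along the axis of the cone, which
gives the assertions about the collar.

Freeze the profile at $R_-'$ instead of $R_-$. If $R_-'$ is close to $R_-$, then
\eqref{frozen} still holds on $[R_-',4]$. By compactness, the frozen values satisfy
$I^\theta+mI^z>2\Omega$ for $m=C_1I^z$ with $C_1$ large. On $[R_-',4]$ define the
actual profile by $(a,b)=\epsilon_1(1,m)$. As $\epsilon_1\to0$ it tends to the
frozen one in $\|\cdot\|_*$. So it is relaxed for small $\epsilon_1$, by
Lemma~\ref{lem:test}(a). We take $R_-'-R_-$ and $\epsilon_1$ so small that
$A>3\Gamma$ and $-H\partial_Z\log\Omega\ge-0.1$ at $R=4$, and that the bounds on
$w$, $W$ and $\log(\Omega/\epsilon_0)$ persist.

\emph{Changing the shape.} Let $\Gamma_1=\Gamma(4,\cdot)$. For $R\ge4$ keep $w$
independent of $R$, and put
\[
 \Gamma=(R/4)^{3/4}\,\Gamma_1^{\varsigma}\,\bigl(\Gamma_1(0)q\bigr)^{1-\varsigma},
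 \qquad\varsigma=\vartheta\bigl(\log(R/4)/y_2\bigr).
\]
For $y_2$ large, independently of $\epsilon_0$, we have $\frac14\le a\le\frac34$.
Since $-H\partial_Z\log q=HZ\ge-0.1$, convexity gives
$-H\partial_Z\log\Omega\ge-0.1$. So $Q\ge1$ by \eqref{Q}. Then
$\partial_y(A/\Gamma)\ge4-A/\Gamma$ as long as $A>0$, and $A/\Gamma$ stays above
$3$. Lemma~\ref{lem:test}(a) applies with $m=0$. Take $R_2=4e^{y_2}$.
\end{proof}

\section{The model vortex and the background}\label{sec:mid}

\subsection{An explicit inviscid model}

In this subsection $\delta=0$. The model is
\begin{equation}\label{model}
 \Gamma=Kq(Z)e^{\phi(y)},\qquad \psi=ZR\,d(y)+r\Gamma\beta(y,Z),\qquad w=\psi_R .
\end{equation}
Here $\phi(0)=0$ and $\phi'=(\frac34+c)\vartheta(y+1)-c$. We take $d=4$ for $y\le0$
and $d=4\vartheta(\log(1+y)/y_*)$ for $y\ge0$. Thus $d=0$ beyond some $y_1$. The
function $\beta$ is a bump located at $y\asymp1/c$. The axis pressure is fixed by
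$p(\infty)=0$. So it equals $-Pq^2$ with $P\ge K^2/(4+8c)$.

\begin{proposition}\label{prop:model}
One can choose $y_*$ large, then $K$ large, then $c>0$ small and $\beta$, so that
$P\ge2$, $N(\infty)=E(\infty)=0$, and \eqref{inviscid} holds for all $R>0$.
\end{proposition}

\begin{proof}
\emph{The bump.} Since $\int_0^\infty\xi^2e^{-2\xi}d\xi=\frac14$, we can approximate
the function $\xi$ and normalize, to find $\varphi\in C_c^\infty(\xi_0,\infty)$ with
$\xi_0>0$ and
\begin{equation}\label{phi}
 \varphi\ge0,\qquad\varphi'\le\tfrac54,\qquad
 \int_0^\infty\varphi^2e^{-2\xi}d\xi=\tfrac14 .
\end{equation}
With $\varphi$ and $\varphi'$ evaluated at $\xi=cy$, put
\[
 \beta=\rho(Z)\Bigl(\varphi+\frac{2c}{1-4c}\varphi'\Bigr)+\rho_1(Z)\varphi .
\]
In this paragraph the constants depend on $y_*$ and $K$ but not on $c$, and the
estimates hold with any fixed number of $Z$-derivatives. Integration by parts gives
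\[
 N(\infty)=-\int\Gamma_y\psi\,dy=N_0(Z)+c\int r\Gamma^2\beta\,dy,
\]
where $N_0=O(1)$ comes from the first term of $\psi$. On the support of $\beta$,
$r\Gamma^2$ is proportional to $e^{(1/2-2c)y}$. The term containing $\rho$ is
therefore an exact derivative, and contributes nothing. So $N(\infty)=0$ for a
smooth $\rho_1$ that is exponentially small in $1/c$.

On the bump, $w=u^\theta[(1-2c)\beta+2\beta_y]$. Hence, by \eqref{phi},
\[
 \frac{c\,E(\infty)}{K^2q^2}=\frac c{K^2q^2}\Bigl(\int w^2dR-\frac14\int\Gamma^2dy\Bigr)
 =\frac{\rho^2-1}8+O(c)
\]
for bounded $\rho$. This quadratic in $\rho$ has a smooth root $\rho=1+O(c)$, which
we take.

\emph{The range $y\le y_1$.} Before the bump, $w=Z(d+d')$ and $W=1-d$. So \eqref{Q}
reads
\begin{equation}\label{AR}
 A_R=\Gamma\Bigl[(d-1)\phi'+Z^2\bigl(\tfrac12+(1-Z^2)(d+d')\bigr)\Bigr].
\end{equation}
We also need a bound on $B$. Write $E+Rp=\int_0^Rw^2-K^2q^2\Pi(y)$. For $y\ge0$ we
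have $|\Pi|+|\Pi'|\le C(1+y)$ with $C$ absolute. The terms of $B$ that do not involve
$\Pi$ are odd in $Z$, and are bounded by $C(y_*)|Z|$. Hence, once $K^2\ge C(y_*)$,
\begin{equation}\label{Bb}
 |B|\le CK^2|Z|(1+y)\quad(0\le y\le\xi_0/c),\qquad C\text{ absolute}.
\end{equation}

For $y\le-1$ we have $A>0$, $b=0$ and $a=\frac12$, so \eqref{inviscid} holds. On
$[-1,y_1]$ the quantities $a,b,A,B$ are continuous in $c$. So it suffices to check
\eqref{inviscid} there for $c=0$. For $y\le0$ we again have $A>0$, $b=0$ and
$0<a\le2$. For $0\le y\le y_1$ we have $a=2$. If $|d'|\le\frac14$, then \eqref{AR}
gives $A\ge c_0K(1+Z^2R)$ with $c_0$ absolute. Since $w_y=Z(d'+d'')$,
\[
 |b\varpi|=\frac{4R\,|w_yB|}{\Gamma A}\le C(1+y)(|d'|+|d''|)\le\frac C{y_*},
 \qquad|b|\le\frac{C(y_*)}K .
\]
Choose $y_*$ and then $K$ so that $|b\varpi|\le\frac12$ and $|b|\le1$. This gives
\eqref{inviscid}. From now on constants may depend on $y_*$ and $K$.

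\emph{The range $y_1\le y\le\xi_0/c$.} Here $b=0$, $a=2+2c$, $\Gamma\asymp1$ and
$A_R=\Gamma(c+Z^2/2)$. So $A\ge c_0(1+(c+Z^2)R)$. By \eqref{Bb},
\[
 c\,\varpi^2\le\frac{CcRZ^2(1+y)^2}{(1+(c+Z^2)R)^2}
 \le\frac{Cc\,(1+y)^2}{1+cR}\le C\sqrt c\,.
\]
This gives \eqref{inviscid} for small $c$.

\emph{The range $y\ge\xi_0/c$.} Now $R$ is exponentially large in $1/c$. We have
$M=R\Gamma/(1-c)+O(1)$, $N_z,\ \psi_z\Gamma=O(\sqrt R)$ and $B+\psi_t=O(1/c)$. By
\eqref{chain} and \eqref{AB},
\begin{align*}
 A&=(c+\tfrac12Z^2)R\Gamma\,(1+O(c)),\\
 B&=r\Gamma\bigl[(c+\tfrac12Z^2)\beta-\beta_y-\tfrac12Z\beta_Z\bigr]+O(1/c).
\end{align*}
Here $\beta=\varphi+O(c)$, $\beta_y=c\varphi'+O(c^2)$ and $\beta_Z=O(c)$. Also
$c|Z|\le C\sqrt c\,(c+Z^2/2)$. With $\varsigma=c/(c+Z^2/2)\in(0,1]$ we obtain
\[
 a=2+2c,\qquad b=\varphi+O(c),\qquad
 \varpi=2(\varphi-\varsigma\varphi')+O(\sqrt c).
\]
Up to errors $O(\sqrt c)$, \eqref{phi} now gives
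\begin{align*}
 a+b\varpi&\ge2+2\varphi^2-\tfrac52\varphi\ge\tfrac{39}{32},\\
 (a-2)\varpi^2-2b\varpi+b^2/a&\le5\varphi-\tfrac72\varphi^2\le\tfrac{25}{14}<2 .
 \qedhere
\end{align*}
\end{proof}

We fix the model, with $c\le1/10$, and mark it by a superscript $0$.

\subsection{Adding the exterior}

Now let $0<\delta\le\min(c/2,1/100)$ and $0<\nu\le1$. Put $\chi=e^{-R/(R_+-R)}$ for
$R<R_+$ and $\chi=0$ otherwise. On $R\ge e^{-4}$ define the \emph{outer profile} by
\begin{equation}\label{outer}
 M=\chi M^0+\delta M_e,\qquad\psi=\psi^0,\qquad N=E=p=0\ \text{ at }R=\infty .
\end{equation}
For $R\ge R_+$, with $R_+$ beyond the support of $\psi^0$, this is the heat flow of
amplitude $\delta$.

\begin{lemma}\label{lem:outer}
As $\delta\to0$ and $R_+\to\infty$, the outer profile and its moments converge to
those of the model in $C^\infty_{\rm loc}$, uniformly in $\nu$. There is $R_3$,
depending only on the model, such that for $R_+\ge R_+(\delta)$ the outer profile is
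relaxed on $[R_3,R_+)$. Parts (i) and (ii) of Theorem~\ref{thm:bg} hold on a collar
to the left of $R_+$.
\end{lemma}

\begin{proof}
Put $M_1=\chi M^0$. Then $\partial_RM_1$ converges to $\Gamma^0$ and is
$O(R^{-c})$ uniformly. By \eqref{heatb},
$\int_1^\infty(\delta\Gamma_e)^2dR/R=O(\delta)$. The same bounds hold for
$Z$-derivatives. Since the model has $N=E=p=0$ at infinity, dominated convergence
gives the first claim.

Take $R_3$ beyond the support of $\psi^0$, and let $R\ge R_3$. Then $b=0$ and
$A=-M_t$. Constants below depend only on the model. Put $x=R/R_+$ and
$k=-\chi_y/\chi=x/(1-x)^2$. We have $0\le k_y\le k(1+2\sqrt k)\le3k+k^2/2$. Also
$\partial_y\log M^0\to1-c$ as $R\to\infty$, and $\partial_y^2\log M^0\to0$. For
large $R_3$, \eqref{chain} therefore gives
\[
 -\partial_tM_1\ge(\tfrac c2+k)M_1,\qquad\partial_RM_1\le\frac{M_1}R,\qquad
 \mathcal LM_1=\frac2R(\partial_y^2-2\partial_y)M_1\ge-C(1+k)\frac{M_1}R .
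\]
Increase $R_3$ and use the properties of $M_e$. This yields
\begin{equation}\label{far}
 A>2\nu\Gamma,\qquad
 r^2T^\theta=-\partial_tM_1+\nu\mathcal LM_1\ge\tfrac12(\tfrac c2+k)M_1 .
\end{equation}

Next, $E+sp=\int_s^\infty(s'-s)\Omega^2ds'$, and $\Gamma_e$ is independent of $z$.
So $|\Gamma\Gamma_z|\le C(1+k)^2R^{-c}\chi$. The bound on $k_y$ shows that
$-\partial_y[(6+k)R^{-c}\chi]\ge c_0(1+k)^2R^{-c}\chi$. Hence
\[
 |B|\le\int_y^\infty|\Gamma\Gamma_z|\,dy'\le C(1+k)R^{-c}\chi\le C(1+k)M_1/R .
\]
With \eqref{far}, this gives $|T^z|\le CR^{-1/2}T^\theta\le\frac12T^\theta$ for large
$R_3$.

Finally we claim that $\Gamma>0$ and $1\le a\le3$. For $x\le x_0$, a small absolute
constant, both $\partial_RM_1$ and $\delta\Gamma_e$ are positive, with logarithmic
$y$-derivatives at most $\frac14$ in modulus. For $x\ge x_0$, $\partial_RM_1$ and its
$y$-derivative are $O(R_+^{-c})$. This is negligible against $\delta\Gamma_e$ once
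$R_+\ge R_+(\delta)$. The claim follows.

Where $a\le2$, \eqref{far} and Lemma~\ref{lem:test}(a) apply. Where $a>2$, we have
$e=(1,0)$ and $\kappa=a\le3$, so \eqref{cone} holds with a uniform margin. At $R_+$
we have $a>2$, because this holds for the heat flow. The remaining assertions
about the collar follow from \eqref{far} and $\chi\asymp\omega$.
\end{proof}

\subsection{Matching the two sides}

\begin{proof}[Proof of Theorem~\ref{thm:bg}]
For $y\le-1$ the model is $\Gamma^0=K'qR^{3/4}$, $w^0=4Z$. So
$J=[e^{-3},e^{-2}]$ is a window for it. By Proposition~\ref{prop:model} and
Lemma~\ref{lem:test}(b), there is a tolerance with the following property. Any
profile on $[e^{-4},R_3]$ that is within this tolerance of the model, in $C^1$ and
with its moments in $\|\cdot\|_*$, is relaxed if $\delta$ and $\nu$ are small.

Let $\delta$ be small, and choose $R_+$ large and $j$ small. Take the inner profile
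of Proposition~\ref{prop:inner} with the constant $P$ of the model. Put
$\nu=(c_*/K')^4$, which tends to $0$ with $\epsilon_0$, and undo the dilation. The
result is a profile with viscosity $\nu$ whose swirl is exactly $\Gamma^0$ for
$\nu R_2\le R\le e^{-1}$. By Proposition~\ref{prop:inner}(c), the interval
$[0,\nu R_2]$ contributes $O(\epsilon_0^2)$ to $p$ and $O(\nu)$ to the other
moments. So on $[e^{-4},e^{-2}]$ this profile and its moments are within
$O(j)+o(1)$ of the model, as $\epsilon_0\to0$.

Join it to the outer profile by a fixed partition of unity on $[e^{-4},e^{-3}]$. At
$R=e^{-2}$, the moments integrated from the axis and those of \eqref{outer} are both
close to the moments of the model. Lemma~\ref{lem:mom} makes them equal by a small
correction on $J$. They then agree for all $R\ge e^{-2}$.

If $\delta$, $1/R_+$, $j$ and $\epsilon_0$ are small enough, we stay within the
tolerance. The joined profile is then relaxed on the whole open annulus, and
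admissible on both collars. Apply Lemma~\ref{lem:relax} between two radii in the
collars, and dilate back to viscosity $1$.
\end{proof}

\subsection{The physical background}

From now on $\nu=1$, the profile is that of Theorem~\ref{thm:bg}, and
$\varepsilon=\lambda^\delta$. Let $(M_c,\psi_c,p_c)$ belong to the exact core. Let
$\chi_c(R)$ equal $1$ near $[0,R_-]$ and be supported in $R<\min(R_0,R_+)$. Define
\begin{gather*}
 (M_B,\psi_B,p_B)=(M,\psi,p)+\chi_c\bigl[(M_c,\psi_c,p_c)-(M_c,\psi_c,p_c)|_{\mu=0}\bigr],\\
 u_B=\curl(r^{-1}\psi_Be_\theta)+r^{-1}\partial_sM_B\,e_\theta .
\end{gather*}
This is the exact core for $R\le R_-$ and the heat flow for $R\ge R_+$. In the
annulus, for every $\alpha$ and every $\eta>0$,
\begin{equation}\label{EB}
 \bigl|(\lambda\partial_\lambda,\partial_R,\partial_Z)^\alpha\,
 \lambda^{3+2\delta}\bigl(\NS(u_B,p_B)+\cD T\bigr)\bigr|
 \le C_{\alpha,\eta}\,\varepsilon^2\omega^{1-\eta}.
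\end{equation}
Indeed, as in \eqref{core}, $\lambda^{3+\delta}\NS^{\tg}$ and
$\lambda^{3+2\delta}\NS^r$ are smooth functions of $(\mu,R,Z)$. They are
$\omega$-flat, since near each edge the background differs from an exact solution
by $\omega$-flat functions. By \eqref{leading}, their values at $\mu=0$ are
$-\cD T$ and $0$. Taylor's formula in $\mu=\varepsilon^2$ gives \eqref{EB}.

\section{Geometry and primary pulses}\label{sec:pulse}

Put $\ell=\log(1/\lambda)$. The slow variable $x=(\ell,R,Z)$ ranges over
$\ell\ge\ell_0$, $R_-\le R\le R_+$, $|Z|\le1$. The large constant $\ell_0$ is fixed
in this section. The symbols $\Omega,w,S,T$ now denote the physical fields of the
profile, with their powers of $\lambda$. Vectors are always described by their
cylindrical components.

\subsection{The auxiliary torus and orders}

Let $\mathcal K=\{(m+n\sqrt2,\,m-n\sqrt2):m,n\in\mathbb Z\}$. Its nonzero points
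satisfy $|k_1k_2|\ge1$. Let $\mathbb T$ be the torus whose characters are
$e^{ik\cdot Y}$, $k\in\mathcal K$. Let $F(\lambda)$ be the largest power of $2$ not
exceeding $\lambda^{-2-\delta}\ell^{-2}$. We allow fields to depend on
$Y\in\mathbb T$, always with $Y$-spectrum in $F(\lambda)\mathcal K$. This condition
is preserved by products, derivatives and radial integrals.

At the very end we shall set $Y=(t,r^\varrho)$, where $\varrho=2+\frac34\delta$.
Until then, $\partial_t$ and $\partial_r$ in $\NS$, $\nabla$ and $\curl$ are
replaced by
\[
 D_t=\partial_t+\partial_{Y_1},\qquad
 D_r=\partial_r+\varrho r^{\varrho-1}\partial_{Y_2}.
\]
All identities of vector calculus remain valid. We write $\av\cdot$ for the average
over $\theta$ and $Y$.

We measure lengths in units of $\lambda$, velocities in $\lambda^{-1-\delta}$, times
in $\lambda^{2+\delta}$, and everything else in the derived units. A function
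$G(x,Y)$ has \emph{order $\beta$} if, after division by its unit,
\begin{equation}\label{order}
 |(\partial_x,\lambda^{2+\delta}\partial_Y)^\alpha G|\le
 C_{\alpha,\eta}\,\varepsilon^{\beta-\eta}\qquad
 \text{for all }\alpha\text{ and all }\eta>0 .
\end{equation}
Powers of $\ell$ do not affect the order. The class $\cM^\beta$ of \emph{mean
fields} consists of the $\theta$-independent fields that satisfy \eqref{order} with
the additional factor $\omega^{1-\eta}$ on the right.

The fields $u_B^{\tg}$ have order $0$, $u_B^r$ has order $1$, and
$u_B^{\tg}-(r\Omega,w)$ has order $2$. We have $T\in\cM^1$, and \eqref{EB} says that
$\NS(u_B,p_B)+\cD T\in\cM^2$. The operators change the order as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 \partial_r,\ r^{-1},\ \partial_{Y_1},\ D_t&\partial_t,\ \partial_z&
 \text{the viscosity coefficient }1&D_r\\ \hline
 0&+1&+1&-\frac14
\end{array}
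\end{equation}
A nonzero $k\in F\mathcal K$ has $|k_i|\ge F^2/|k|$. So, on functions of zero
$Y$-mean, $\partial_{Y_i}^{-1}$ is bounded by $CF^{-1}$ times four derivatives
$F^{-1}\partial_Y$. On such functions $\partial_{Y_1}^{-1}$ therefore preserves
$\cM^\beta$, and $\mathcal J=(\varrho r^{\varrho-1}\partial_{Y_2})^{-1}$ satisfies
\begin{equation}\label{J}
 \mathcal JG\in\cM^{\beta+1/4},\qquad
 D_r\mathcal JG-G=\partial_r\mathcal JG\in\cM^{\beta+1/4}\qquad(G\in\cM^\beta).
\end{equation}

\subsection{Labels and phases}

Cover the slow domain by boxes $\mathcal Q$ of side $\asymp\ell^{-4}$, each meeting
boundedly many others. Choose cutoffs $\chi_{\mathcal Q}$ of order $0$, supported in
them, with $\sum\chi_{\mathcal Q}^2=1$. A \emph{label} is a pair
$\gamma=(\mathcal Q,\pm)$. Fix a point $x_\gamma\in\mathcal Q$, the same for both
signs, and put $F_\gamma=2F(\lambda(x_\gamma))$. Then $F(\lambda)$ divides
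$F_\gamma$ on $\mathcal Q$.

Color the labels with finitely many colors, so that distinct labels whose boxes meet
have different colors. To the colors $i$ assign points $y_i\in\mathbb T$ with
$y_{i'}\ne y_i$ and $y_{i'}\ne2y_i$ whenever $i\ne i'$. The \emph{slot}
$\Sigma_\gamma$ of a label of color $i$ is the set of $Y$ with
\[
 F_\gamma Y=y_i+\rho_0(\tau,\tau')\ \text{ in }\mathbb T,\qquad
 (\tau,\tau')\in[-1,1]^2 .
\]
For boxes that meet, $F_\gamma/F_{\gamma'}\in\{\frac12,1,2\}$. So for a small
constant $\rho_0$, the coordinates $\tau,\tau'$ are well defined and the sets
$\mathcal Q\times\Sigma_\gamma$ are pairwise disjoint. On a slot, $D_r\tau=0$ and
$D_t\tau=1/t_\gamma$, where $t_\gamma=\rho_0/F_\gamma$.

Fix a label. In the next two displays, evaluate $S,e,\kappa,r$ at $x_\gamma$, and
let $\mathsf m\ge1$ be a constant to be chosen in Lemma~\ref{lem:match}. Write
$\hat a=\sqrt{1+a^2}$ for real $a$. Put
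\[
 \alpha_1=|S|\Bigl(1-\frac2\kappa\Bigr),\quad\alpha_2=\frac{2|S|}\kappa,\quad
 \sigma=\sqrt{\alpha_1\alpha_2},\quad k^2=\frac\sigma{\hat{\mathsf m}^3},\quad
 \varsigma=\pm\mathsf m\Bigl(1+\frac\tau2\Bigr).
\]
Then $\alpha_1,\alpha_2,\sigma,k^2\asymp\lambda^{-2-\delta}$ and
$\sigma t_\gamma\asymp\ell^2$. Define $k_\theta,k_z$ by
\[
 (k_\theta/r,\ k_z)=k\Bigl(e^\perp\pm\frac{\mathsf m}{2t_\gamma|S|}\,e\Bigr),
\]
and then move $k_\theta$ by at most $1$ to a nonzero integer. With the variable
fields $\Omega$ and $w$, the phase is
\[
 \Phi_\gamma=k_\theta\theta+k_zz\pm k\mathsf m\,r-t_\gamma\tau\,(k_\theta\Omega+k_zw).
\]
Its gradient $\xi$ has order $-\frac12$, and
$\xi^r=\pm k\mathsf m-t_\gamma\tau\,(k_\theta/r,k_z)\cdot S$. On $\mathcal Q$ the
relative variation of $S$ and $r$ is $O(\ell^{-4})$. Therefore, with $e$ still
frozen,
\begin{equation}\label{xi}
 \xi=k\bigl(e^\perp+\varsigma e_r+O(\ell^{-2})\bigr),\qquad|\partial_\tau\xi|\le Ck .
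\end{equation}
The derivative $D_t\tau$ cancels the leading transport of the phase, so
\begin{equation}\label{eikonal}
 (D_t+u_B\cdot\nabla)\Phi_\gamma\ \text{ has order }\tfrac12 .
\end{equation}
The envelope of the label is
\[
 G_\gamma(\tau)=\exp\Bigl(t_\gamma\int_0^\tau
 \bigl(\sigma/\hat\varsigma-k^2\hat\varsigma^2\bigr)\,d\tau\Bigr).
\]
The integrand vanishes at $\tau=0$, and its derivative is comparable to $-\sigma$.
Hence
\begin{equation}\label{gauss}
 e^{-C\ell^2\tau^2}\le G_\gamma\le e^{-c_0\ell^2\tau^2}.
\end{equation}

An \emph{amplitude of order $\beta$} is a function on
$\mathcal Q\times\Sigma_\gamma$ that satisfies \eqref{order} with the additional
factor $\omega^{1/2-\eta}G_\gamma$, uniformly in $\gamma$. The class $\cW^\beta$ of
\emph{waves} consists of the real sums
\[
 \sum_\gamma\sum_{0<|n|\le n_0}a_{\gamma,n}\,e^{in\Phi_\gamma},
\]
where $n_0$ is finite and the $a_{\gamma,n}$ are amplitudes of order $\beta$ that
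extend smoothly by zero. Waves have zero angular mean. A sum of this form is
\emph{negligible} if its coefficients satisfy \eqref{order} for every $\beta$, with
the factor $\omega^{1/2-\eta}$ alone. By \eqref{gauss}, waves supported in
$|\tau|\ge\frac12$ are negligible.

\subsection{The amplitude equation}

On each rectangle of a slot, with $x$ and $\tau'$ as parameters, consider
\begin{equation}\label{ode}
 \partial_{Y_1}h+\mathsf Kh+n^2|\xi|^2h+in\pi\xi=-f,\qquad\xi\cdot h=0,
\end{equation}
where $\mathsf Kh=-2\Omega h^\theta e_r+h^r(2\Omega e_\theta+S)$.

\begin{lemma}\label{lem:ode}
\begin{enumerate}
\item[(a)] If $n\ne0$ and $f$ is an amplitude of order $\beta$, then the solution
with $h=0$ at $\tau=-1$ is an amplitude of order $\beta$. The pressure $\pi$ is an
amplitude of order $\beta+\frac12$.
\item[(b)] For $n=1$ and $f=0$ there is a real solution $h_\gamma(x,\tau)$ whose
derivatives are bounded by $G_\gamma$ times powers of $\ell$, with
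$h_\gamma^r\asymp G_\gamma$ and
\begin{equation}\label{polar}
 h_\gamma^{\tg}=h_\gamma^r\bigl(\varkappa\hat\varsigma\,e-\varsigma e^\perp
 +O(\ell^{-2})\bigr),\qquad\varkappa=\sqrt{(\kappa-2)/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{xi}, $\xi^\perp$ has an orthonormal frame $e_1,e_2$, with $e_1$
tangential, within $O(\ell^{-2})$ of $e$ and $(e_r-\varsigma e^\perp)/\hat\varsigma$.
Write $h=X_1e_1+X_2e_2$. We evaluate $\mathsf K$ on these two reference vectors and
use $2\Omega e^\theta=\alpha_2$ at $x_\gamma$. This gives
\[
 \partial_\tau X=t_\gamma\left[\frac1{\hat\varsigma}
 \begin{pmatrix}0&\alpha_1\\ \alpha_2&0\end{pmatrix}-n^2|\xi|^2\right]X
 +\mathsf EX-t_\gamma(f\cdot e_i)_{i=1,2},
\]
where $|\mathsf E|\le C$ and $t_\gamma|\xi|^2=t_\gamma k^2\hat\varsigma^2+O(1)$. The
constant matrix has eigenvalues $\pm\sigma$ and eigenvectors $(\varkappa,\pm1)$. Let
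$X_\pm$ be the coordinates in this basis. An energy estimate for
$|X_+|^2+|X_-|^2$ bounds the propagator from $\tau_1$ to $\tau_2\ge\tau_1$ by
$CG_\gamma(\tau_2)/G_\gamma(\tau_1)$, for every $n\ne0$.

Duhamel's formula now bounds $h$. Derivatives in $x$ and $\tau'$ solve the same
equation, with sources made of lower derivatives times powers of $\ell$. Derivatives
in $\tau$ are read off from the equation. The pressure is given by
$in|\xi|^2\pi=-\xi\cdot(f+\partial_{Y_1}h+\mathsf Kh)$. This proves (a).

For (b), start from $(X_+,X_-)=(G_\gamma(-1),0)$. The ratio $\zeta=X_-/X_+$ solves
\[
 \partial_\tau\zeta=-2\sigma t_\gamma\zeta/\hat\varsigma+O(1+\zeta^2).
\]
So $|\zeta|\le C\ell^{-2}$, and then $\partial_\tau\log(X_+/G_\gamma)=O(1)$. This
gives $h^r_\gamma\asymp G_\gamma$ and \eqref{polar}. The derivatives are bounded as
in (a).
\end{proof}

\subsection{Linear and quadratic terms}

Let $\mathsf L(v,q)$ be the linearization of $\NS$ at $u_B$. Put
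\[
 \mathsf B(v,v')=\tfrac12(v\cdot\nabla v'+v'\cdot\nabla v),\qquad
 \mathsf C(v,v')=\tfrac12\av{v^rv'^{\,\tg}+v'^{\,r}v^{\tg}} .
\]

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(a)] Let $h$ and $\pi$ solve \eqref{ode}. Suppose that $h,f,\pi$ are amplitudes
of orders $\beta,\beta,\beta+\frac12$, which extend smoothly by zero in $x$ and
$\tau'$. Then there is a wave $V$ that is the curl of a wave, such that
\begin{gather*}
 V-\vartheta(|\tau|)he^{in\Phi}\in\cW^{\beta+1/4},\\
 \mathsf L\bigl(V,\vartheta(|\tau|)\pi e^{in\Phi}\bigr)+fe^{in\Phi}
 \in\cW^{\beta+1/4}+\text{negligible}.
\end{gather*}
Here we take real parts and may sum over the labels.
\item[(b)] If $v^{\tg},q\in\cM^\beta$ and $v^r\in\cM^{\beta+1}$, then
\[
 \mathsf L(v,q)-\partial_{Y_1}v^{\tg}-(D_rq-2\Omega v^\theta)e_r\in\cM^{\beta+1/2}.
\]
\item[(c)] We have $\mathsf B(\cM^\alpha,\cM^\beta)\subset\cM^{\alpha+\beta-1/4}$
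and $\mathsf B(\cM^\alpha,\cW^\beta)\subset\cW^{\alpha+\beta-1/2}$.
\item[(d)] If $V\in\cW^\alpha$ and $V'\in\cW^\beta$ are divergence free, then
\begin{gather*}
 \mathsf B(V,V')\in\cW^{\alpha+\beta-1/4}+\cM^{\alpha+\beta-1/4},\qquad
 \av{\mathsf B(V,V')}\in\cM^{\alpha+\beta},\\
 \av{\mathsf B(V,V')}^{\tg}-\cD\,\mathsf C(V,V')\in\cM^{\alpha+\beta+1}.
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=\vartheta(|\tau|)h$ and
$V=\curl\bigl(i\,\xi\times a\;e^{in\Phi}/(n|\xi|^2)\bigr)$. The derivative of the
exponential gives $ae^{in\Phi}$. The other terms gain $\frac12-\frac14$. The velocity
part of $\mathsf L$ preserves the order of a wave, by \eqref{table} and
\eqref{eikonal}. So it suffices to apply $\mathsf L$ to $ae^{in\Phi}$.

The terms that gain nothing are those on the left of \eqref{ode}. Among the others,
the phase defect \eqref{eikonal} gains $\frac12$. The slow derivatives and the terms
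containing $u_B^r$ gain at least $\frac34$. The gradient of the pressure amplitude
gains $\frac14$. A viscous term with at most one derivative on the exponential gains
at least $1-\frac12-\frac14$. The cutoff leaves
$(1-\vartheta)f+(\partial_{Y_1}\vartheta)h$, which is negligible.

(b) By \eqref{table}, the worst omitted term is the viscous one, $D_r^2v$.

(c) A gradient loses $\frac14$ on a mean field and $\frac12$ on a wave.

(d) Different labels have disjoint supports, and different harmonics have different
angular frequencies. So each term $ae^{in\Phi}$ of $V$ is divergence free. Thus
$in\,\xi\cdot a=-\nabla\cdot a$ has order $\alpha-\frac14$, and $V\cdot\nabla$ loses
only $\frac14$ on $V'$. Products of opposite harmonics lie in $\cM$, and the other
products are waves because $G_\gamma\le1$. Finally $\av{\mathsf B}$ is the divergence
of the averaged symmetric product, in which only $\partial_r$ and $\partial_z$ act.
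\end{proof}

\subsection{Matching the stress}

For a function $g_\gamma(x)$ on each box, write
\[
 \mathsf V[g]=\sum_\gamma\chi_{\mathcal Q}\,g_\gamma\,
 \vartheta(|\tau|)\vartheta(|\tau'|)\,h_\gamma\cos\Phi_\gamma .
\]

\begin{lemma}\label{lem:match}
There is $V_*=\mathsf V[g]\in\cW^{1/2}$ with $\mathsf C(V_*,V_*)=T$. For every
$Y$-independent tangential $\dot T\in\cM^\beta$ there is
$\mathsf V[\dot g]\in\cW^{\beta-1/2}$ with $2\mathsf C(V_*,\mathsf V[\dot g])=\dot T$.
\end{lemma}

\begin{proof}
On a box put
$H_\pm(x)=\av{\vartheta(|\tau|)^2\vartheta(|\tau'|)^2h^r_\gamma h_\gamma^{\tg}\cos^2\Phi_\gamma}$.
By disjointness of the labels,
\[
 \mathsf C(\mathsf V[g],\mathsf V[g'])=
 \sum_{\mathcal Q}\chi_{\mathcal Q}^2\,(g_+g'_+H_++g_-g'_-H_-).
\]
By \eqref{gauss}, the average is concentrated on $|\tau|\lesssim1/\ell$. So
\eqref{polar} gives
\[
 H_\pm=c_\pm\Bigl(\varkappa e\mp\frac{\mathsf m}{\hat{\mathsf m}}e^\perp
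 +O(\ell^{-1})\Bigr),\qquad c_\pm\asymp\ell^{-1}.
\]
Theorem~\ref{thm:bg}(ii) gives a uniform margin in \eqref{cone}. Fix $\mathsf m$ with
$\mathsf m/\hat{\mathsf m}$ close to $1$, and then take $\ell_0$ large. Then the
matrix $[H_+,H_-]$ and its inverse have order $0$, and
\[
 T=g_+^2H_++g_-^2H_-\qquad\text{with }\ g_\pm^2\asymp\ell\,|T| .
\]
In our units $g_\pm^2\in\cM^1$ and $g_\pm^2\ge c_0\varepsilon\omega$. So every
derivative of $g_\pm$ is $O((\varepsilon\omega)^{1/2-\eta})$, and every derivative
of $1/g_\pm$ is $O((\varepsilon\omega)^{-1/2-\eta})$. This proves the first claim.
For the second, solve $2g_+\dot g_+H_++2g_-\dot g_-H_-=\dot T$.
\end{proof}

Lemma~\ref{lem:calc}(a), with $f=0$, completes each $\mathsf V[g]$ to a
divergence-free wave and provides its pressure.

\section{The correction cycle}\label{sec:cycle}

\subsection{States and their defects}

A \emph{state} is a pair $u=u_B+V+v$, $p=p_B+p'$, where $p'$ is the sum of a wave
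and a mean field. We require $V$ and $v$ to be divergence free, with
\begin{equation}\label{state}
 V\in V_*+\cW^{3/4},\qquad v\in\cM^{3/4},\qquad
 \int r^2\av{v^\theta}\,dr=\int r\av{v^z}\,dr=0 .
\end{equation}
Its residual $f=\NS(u,p)$ is supported in the annulus. Modulo a negligible term,
which we set aside for good, we split it as $f=f_w+f_o+\bar f$. Here $f_w$ is a
wave, $\bar f=\av f$, and $f_o$ is a mean field with zero $Y$-average. The
\emph{defects} of the state are
\[
 J_1=\int_0^\infty r^2\av{u^\theta u^z}\,dr,\qquad
 J_2=\int_0^\infty r\av{(u^z)^2+p}\,dr .
\]
For the profile itself they equal $N(\infty)=0$ and $\lim_{s\to\infty}(E+sp)=0$.
Hence they have order $2$ for $(u_B,p_B)$.

\begin{lemma}\label{lem:compat}
Every state satisfies $\int r^2\bar f^\theta dr=\partial_zJ_1$ and
$\int r\bar f^zdr=\partial_zJ_2$.
\end{lemma}

\begin{proof}
Averaging the conservative form of the equations gives
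\begin{align*}
 r^2\bar f^\theta&=(\partial_t-\partial_z^2)\av{r^2u^\theta}
 +\partial_z\av{r^2u^\theta u^z}
 +\partial_r\av{r^2u^ru^\theta-r^3\partial_r(u^\theta/r)},\\
 r\bar f^z&=(\partial_t-\partial_z^2)\av{ru^z}
 +\partial_z\av{r(u^z)^2+rp}+\partial_r\av{ru^ru^z-r\partial_ru^z}.
\end{align*}
Integrate up to a radius in the exterior. By \eqref{state}, the integrals of
$\av{r^2u^\theta}$ and $\av{ru^z}$ are $hM_e$ and $0$. The only boundary term is
$-h\mathcal LM_e$, and it cancels $h\partial_tM_e$. The exterior pressure is
independent of $z$.
\end{proof}

We shall use the following remark twice. Suppose that $G\in\cM^\beta$ is independent
of $Y$ and $\int G\,dr=0$. Then $\int_0^rG\,dr'\in\cM^\beta$. To see this, integrate
from the nearer edge, where $\omega$ is monotone.

\subsection{Initialization and one cycle}

\begin{proposition}\label{prop:cycle}
For every $\beta\in\{0,\frac14,\frac12,\dots\}$ there is a state with
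\begin{equation}\label{hyp}
\begin{gathered}
 f_w\in\cW^{\beta+3/4},\qquad f_o\in\cM^{\beta+3/4},\qquad
 \bar f^{\tg}\in\cM^{\beta+5/4},\\
 \bar f^r\in\cM^{\beta+1},\qquad J_1,J_2\text{ of order }\beta+1 .
\end{gathered}
\end{equation}
The next state is obtained by adding a velocity $\curl\mathbf A+b\,e_\theta$, with
$b$ independent of $\theta$, and a pressure. The fields $\mathbf A$, $b$ and the
added pressure lie in $\cW^{\beta+3/4}+\cM^{\beta+3/4}$.
\end{proposition}

\begin{proof}
For $\beta=0$ let $V$ be the completion of $V_*$, with its pressure, and let $v=0$.
Then $\mathsf C(V,V)-T\in\cM^{5/4}$. So \eqref{hyp} follows from \eqref{EB} and
Lemma~\ref{lem:calc}(a),(d).

Assume \eqref{hyp}. Adding $(\dot u,\dot p)$ changes the residual by
\[
 \mathsf L(\dot u,\dot p)+2\mathsf B(V+v,\dot u)+\mathsf B(\dot u,\dot u).
\]
We make four such additions, each time using the current residual. We say that a
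component is \emph{improved} if it satisfies \eqref{hyp} with $\beta+\frac14$ in
place of $\beta$.

\emph{Step 1: the oscillating mean.} Put
\[
 \dot v^\theta=-\partial_{Y_1}^{-1}f_o^\theta,\qquad
 \dot\psi=-r\mathcal J\partial_{Y_1}^{-1}f_o^z,\qquad
 \dot p=\mathcal J(2\Omega\dot v^\theta-f_o^r),
\]
and $\dot v=\dot v^\theta e_\theta+\curl(r^{-1}\dot\psi e_\theta)$. By \eqref{J},
$\dot v^z=-\partial_{Y_1}^{-1}f_o^z+\cM^{\beta+1}$, and $\dot v^r\in\cM^{\beta+2}$.
So Lemma~\ref{lem:calc}(b) gives $\mathsf L(\dot v,\dot p)+f_o\in\cM^{\beta+1}$.
All these fields have zero $Y$-mean, so \eqref{state} is preserved. The quadratic
terms lie in $\cW^{\beta+3/4}+\cM^{\beta+5/4}$, and the defects change at order
$\beta+\frac32$. Thus $f_o$ is improved and \eqref{hyp} persists.

\emph{Step 2: the defects and the radial mean.} Use the window to find a
$Y$-independent variation $(\dot\Omega,\dot w)$ of order $\beta+1$ for which
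\eqref{lin} equals
\[
 \Bigl(0,\ \ 0,\ \ -J_1,\ \ -J_2-\int s\bar f^r\,dr,\ \ \int\bar f^r\,dr\Bigr).
\]
Put $\dot\psi=\int_0^s\dot w\,ds'$ and
\[
 \dot v=r\dot\Omega\,e_\theta+\curl(r^{-1}\dot\psi e_\theta),\qquad
 \dot p=\int_0^r(2\Omega\dot v^\theta-\bar f^r)\,dr' .
\]
The first two entries preserve \eqref{state} and confine $\dot\psi$ to the window.
The last entry gives $\dot p\in\cM^{\beta+1}$. Since
\[
 \int\dot p\,ds=-\int2s\Omega\dot\Omega\,ds+\int s\bar f^r\,dr,
\]
the third and fourth entries cancel both defects at the linear level. What remains
of them has order $\beta+\frac74$. By Lemma~\ref{lem:calc}(b),(c), the residual
changes by $-\bar f^re_r+\cM^{\beta+3/2}+\cW^{\beta+1}$. Now $f_o$, $\bar f^r$, $J_1$
and $J_2$ are improved.

Steps 3 and 4 each add a divergence-free wave $\dot V\in\cW^{\beta+3/4}$. By
Lemma~\ref{lem:calc}(c),(d), its quadratic terms lie in
$\cW^{\beta+1}+\cM^{\beta+1}$, and their average lies in $\cM^{\beta+5/4}$. The
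defects change at order $\beta+\frac54$. So these terms preserve \eqref{hyp} and
every improvement made so far.

\emph{Step 3: the waves.} Solve \eqref{ode} for each label and each harmonic of
$f_w$, by Lemma~\ref{lem:ode}(a). Add the wave and the pressure of
Lemma~\ref{lem:calc}(a). Now $f_w$ is improved too.

\emph{Step 4: the tangential mean.} By Lemma~\ref{lem:compat} and \eqref{table}, the
integrals $\int r^2\bar f^\theta dr$ and $\int r\bar f^zdr$ have order
$\beta+\frac94$. Subtract from $\bar f^{\tg}$ multiples of a fixed interior bump so
that both vanish, and integrate in $r$. This gives
\[
 \dot T\in\cM^{\beta+5/4},\qquad\cD\dot T+\bar f^{\tg}\in\cM^{\beta+9/4}.
\]
Let $\dot V$ be the completion of the wave $\mathsf V[\dot g]$ that
Lemma~\ref{lem:match} assigns to $\dot T$. Its linear term lies in $\cW^{\beta+1}$,
up to a negligible one. Since $V-V_*\in\cW^{3/4}$ and
$\dot V-\mathsf V[\dot g]\in\cW^{\beta+1}$,
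\[
 2\mathsf C(V,\dot V)+\mathsf C(\dot V,\dot V)-\dot T\in\cM^{\beta+3/2}.
\]
By Lemma~\ref{lem:calc}(d), the new $\bar f^{\tg}$ lies in $\cM^{\beta+3/2}$. Every
component is now improved.
\end{proof}

\section{The physical force and finite-time blowup}\label{sec:force}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Summation.} Set $Y=(t,r^\varrho)$, so that $D_t$ and $D_r$ become the true
derivatives. Let $(u_n,p_n)$ be the state with $\beta=n/4$. Let
$X_n=(\mathbf A_n,b_n,\dot p_n)$ be the increment that leads to it, with $X_0$ the
primary one. These fields extend smoothly by zero across $R=R_\pm$. Each physical
derivative costs at most $\lambda^{-3}$. So, for $\lambda\le e^{-\ell_0}$,
\[
 |\partial^\alpha X_n|+|\partial^\alpha\NS(u_n,p_n)|
 \le C_{n,\alpha}\,\lambda^{\delta n/4-3|\alpha|-4}.
\]
Choose $\lambda_n\downarrow0$ so fast that, for $n\ge1$ and $|\alpha|\le n$,
\[
 |\partial^\alpha(\vartheta(\lambda/\lambda_n)X_n)|
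 \le2^{-n}\lambda^{\delta n/8-3|\alpha|-4}.
\]
Add the locally finite sum $\sum_n\vartheta(\lambda/\lambda_n)X_n$ to the triple
$(r^{-1}\psi_Be_\theta,\ u_B^\theta,\ p_B)$. Call the result
$(\mathbf A,b,p_\infty)$, and put $u_\infty=\curl\mathbf A+b\,e_\theta$.

Fix $m$ and take $n\ge m+3$. For $\lambda\le\lambda_n/2$, the derivatives of
$(u_\infty-u_n,\,p_\infty-p_n)$ of order at most $m+2$ are
$O(\lambda^{\delta n/8-C_m})$. Those of $u_n$ in the annulus are
$O(\lambda^{-C_m})$. Here $C_m$ does not depend on $n$. Since $n$ is arbitrary,
$f_\infty=\NS(u_\infty,p_\infty)$ satisfies
\begin{equation}\label{finf}
 |\partial^\alpha f_\infty|\le C_{\alpha,N}\lambda^N\qquad\text{for all }\alpha,N .
\end{equation}
Outside the annulus $f_\infty=0$. On $(1-\rho^2,1)\times B_\rho(0)$ we have
$\lambda^2\le1-t+z^2\le2\rho^2$. So $f_\infty$ satisfies \eqref{flat}.

\emph{Localization.} The fields $\mathbf A$, $be_\theta$ and $p_\infty$ are smooth up
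to $t=1$ wherever $\lambda>0$. Near a point with $t=1$, $z=0$ and $r>0$ we have
$R\ge R_+$. There $\mathbf A=0$, and the other two fields are those of the heat flow.
So all three are smooth up to $t=1$ away from $x=0$.

Let $\zeta$ be an axisymmetric cutoff that equals $1$ near $(t,x)=(1,0)$ and is
supported in a small neighborhood of that point. Put
\[
 u=\curl(\zeta\mathbf A)+\zeta b\,e_\theta,\qquad p=\zeta p_\infty,\qquad
 f=\NS(u,p).
\]
Then $\nabla\cdot u=0$, and $u,p$ have the required supports. The force is smooth up
to $t=1$ away from $x=0$. Near $(1,0)$ it equals $f_\infty$, so by \eqref{finf} all
its derivatives extend continuously by zero. Seeley's extension \cite{See} in $t$,
followed by a cutoff, gives $f\in C_c^\infty(\RR^3\times(0,\infty))$.

Since $u$ is smooth and compactly supported for $t<1$, it satisfies
\[
 \tfrac12\tfrac d{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\le\|f\|_{L^2}\|u\|_{L^2}.
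\]
This gives the first bound in \eqref{energy}. On the axis near the singular point
$u$ is the exact core. Hence $u^z(t,0)=j(1-t)^{-(1+\delta)/2}$ for $t$ near $1$,
which gives the second.

\emph{Small forces.} As in \cite{LR}, consider the rescaled solution
$\rho\,u(1-\rho^2(1-t),\rho x)$. Its initial velocity lies in $C_c^\infty$ and is
nonzero for small $\rho$. It satisfies \eqref{energy}. Its force is $O(\rho^3)$ in
$L^\infty$ and $O(\rho^{3/2})$ in $L^{4/3}_tL^2_x$.
\end{proof}

\begin{remark}[Dependence of the constants]
Fix $\delta$, the annulus, the cutoffs, the margins in Theorem~\ref{thm:bg}(ii) and
the bound on the inverse of the window matrix. Each estimate in
Sections~\ref{sec:pulse} and~\ref{sec:cycle} then uses finitely many seminorms of the
background, of $T$ and of \eqref{EB}. The same is true of the choice of each
$\lambda_n$. So $C_{m,N}$ and $\rho_{m,N}$ in \eqref{flat} depend on finitely many
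such seminorms, as the corresponding constants do in \cite{LR}.
\end{remark}

\end{document}
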